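\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\uhp}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\veps}{\varepsilon}
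\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\be}{\mathbf{e}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\providecommand{\norm}[1]{\left\lVert#1\right\rVert}
\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\stwomat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Harmonic residues of Eisenstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franc showed that the harmonic metric of the inclusion representation of the modular group is the residue of an Eisenstein metric, and asked how general this phenomenon is. We answer the question for every representation whose Eisenstein metrics converge. For an irreducible representation the rightmost pole is simple, and its residue is a tame metric that is canonical up to a scalar. The residue at the rightmost pole is harmonic exactly for unitary representations and unitary twists of the inclusion representation. A linear combination of residues at arbitrary poles can be harmonic exactly for sums of unitary twists of symmetric powers of the inclusion representation. For each symmetric power we exhibit the harmonic metric as a single residue.
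\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper determines which representations of $\Gamma=\SL_2(\ZZ)$ have a harmonic metric that can be built from residues of Eisenstein series. Harmonic metrics are the means by which nonabelian Hodge theory passes from local systems to Higgs bundles. By work of Simpson \cite{Simpson} every irreducible representation of $\Gamma$ has one, but it is the solution of a nonlinear differential equation and is rarely known explicitly.

Franc \cite{Franc} proposed to look for these metrics by averaging. To a representation $\rho$, a logarithm $2\pi iL$ of $\rho(T)$, and a positive definite matrix $h$, he attached the \emph{Eisenstein metric}
\begin{equation}\label{eq:def}
H(\tau,s)=\sum_{\gamma\in\langle\pm T\rangle\backslash\Gamma}\rho(\gamma)^t\be(-L\,\gamma\tau)^t\,h\,\overline{\be(-L\,\gamma\tau)}\,\overline{\rho(\gamma)}\,\Im(\gamma\tau)^s .
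\end{equation}
His main theorem \cite[Theorem 1.1]{Franc} concerns the inclusion representation, with $h=I$: the series continues to $\Re(s)>\frac32$, with a simple pole at $s=2$ whose residue is a tame harmonic metric. He found the same behaviour at $s=1$ for unitary representations. For other representations he left open whether a residue or a specialization of \eqref{eq:def} can be harmonic.

Call $\rho$ \emph{non-expanding} if the eigenvalues of $\rho(T)$ have absolute value one. Nothing is lost by assuming this, since otherwise \eqref{eq:def} converges absolutely for no $s$ (Lemma \ref{l:conv}). Let $\sigma_k$ be the $k$th symmetric power of the inclusion representation. Our first result gives the exact scope of Franc's theorem.

\begin{thm}\label{t:main}
Let $\rho$ be non-expanding, and let $L$ and $h$ be arbitrary. Then $H(\tau,s)$ continues meromorphically to $\CC$. There is a real number $\delta\geq1$, depending only on $\rho$, such that $H(\tau,s)$ is holomorphic for $\Re(s)>\delta$ and has a pole at $s=\delta$. This rightmost pole has the following properties.
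\begin{enumerate}
\item If $\rho$ is irreducible, the pole is simple. Its residue is a tame metric for $\rho$, and up to a positive constant it is independent of $L$ and $h$.
\item For any $\rho$, the residue is a harmonic metric if and only if $\rho\cong u$ or $\rho\cong\sigma_1\otimes u$ with $u$ unitary. In these cases it is tame, and $\delta=1$ or $\delta=2$ respectively.
\item If $\rho$ is irreducible and is not of this form, then no product of the residue with a positive function is a harmonic metric for $\rho$.
\end{enumerate}
\end{thm}

Thus the rightmost pole already fails for $\sigma_2$. The poles further to the left produce more harmonic metrics, and we can say exactly for which representations. Call $\rho$ \emph{geodesic} if
\[
\rho\cong\bigoplus_k\sigma_k\otimes u_k\qquad\text{with each $u_k$ unitary.}
\]
The name refers to the totally geodesic harmonic metrics that these representations carry.

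\begin{thm}\label{t:all}
For a non-expanding representation $\rho$ the following are equivalent:
\begin{enumerate}
\item some harmonic metric for $\rho$ is a finite linear combination of residues of Eisenstein metrics, taken at any poles and with any choices of $L$ and $h$;
\item some harmonic metric for $\rho$ is annihilated by a nonzero polynomial in the hyperbolic Laplacian;
\item $\rho$ is geodesic.
\end{enumerate}
If $\rho=\sigma_k$, then for every integer $s_0\leq-3k$ there are $L$ and $h$ such that the single residue $\Res_{s=s_0}H(\tau,s)$ is a tame harmonic metric.
\end{thm}

The convergent series themselves never solve the problem.

\begin{thm}\label{t:values}
Let $\rho$ be non-expanding and let $s>\delta$ be real. Then the metric $H(\tau,s)$ is not harmonic for any choice of $L$ and $h$.
\end{thm}

Section \ref{s:eisenstein} contains the analytic preliminaries. Eisenstein series with non-unitary twists were continued by Deitmar--Monheim \cite{DM} when the twist is unitary at the cusps. Fedosova--Pohl \cite{FP} proved convergence and found Fourier-type expansions for non-expanding twists. The summands of \eqref{eq:def} are in general not eigenfunctions, so we include a proof of the continuation that we need. It uses standard devices: cutting off the cusp, in the spirit of \cite{CdV}, and Selberg's recursion for Poincar\'e series \cite{Selberg}. In Section \ref{s:pole} we study the rightmost pole by positivity. The argument is modelled on Sullivan's use of positive eigenfunctions \cite{Sullivan} and on the Perron--Frobenius theory of positive semidefinite matrices that underlies Kusuoka measures (see \cite{Morris}).

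The central step is Theorem \ref{t:rigid} in Section \ref{s:harmonic}. It says that a metric of constant determinant which is killed by a polynomial in the Laplacian is equivariant under all of $\SL_2(\RR)$. The reason is that its nonconstant Fourier modes would perturb the determinant of its constant term by a positive but rapidly decreasing amount, and a finite sum of powers and logarithms cannot absorb such a perturbation. A different rigidity theorem leading to totally geodesic metrics, in terms of Lyapunov exponents, is due to Yu--Zhang \cite{YZ}.

Section \ref{s:sym} computes residues for geodesic representations and completes the proofs of Theorems \ref{t:main} and \ref{t:all}. Section \ref{s:values} proves Theorem \ref{t:values}. We do not study values at regular points to the left of $\delta$. Section \ref{s:examples} applies the results to the cases left open in \cite{Franc}.

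\subsection{Notation and conventions}
\begin{enumerate}
\item[---] $T=\stwomat1101$, $S=\stwomat0{-1}10$, $\gamma=\stwomat abcd$, and $\be(M)=e^{2\pi iM}$.
\item[---] $\tau=x+iy$ lies in the upper half plane $\uhp$, and $\cF$ is the standard fundamental domain. We put $d\mu=y^{-2}dx\,dy$ and $\Delta=y^2(\partial_x^2+\partial_y^2)=4y^2\partial\bar\partial$.
\item[---] $\rho$ is a complex representation of dimension $n$. Since $\Gamma$ has finite abelianization, $\abs{\det\rho}=1$. A representation is called unitary if it preserves some positive definite Hermitian form.
\item[---] $X[g]=g^tX\bar g$ for a matrix or column vector $g$, and $\{X,Y\}=XY+YX$.
\item[---] Between Hermitian matrices, $\leq$, $\ll$ and $\asymp$ refer to the order on Hermitian forms.
\item[---] $O(y^{-\infty})$ means $O(y^{-j})$ for every $j$ as $y\to\infty$.
\item[---] $F$ is \emph{$\Delta$-finite} if $p(\Delta)F=0$ for a nonzero polynomial $p$. Such functions are real analytic, by ellipticity, and they form a vector space.
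\end{enumerate}

\section{Eisenstein metrics}\label{s:eisenstein}
A function $F\colon\uhp\to M_n(\CC)$ is \emph{equivariant} if $F(\gamma\tau)[\rho(\gamma)]=F(\tau)$ for all $\gamma\in\Gamma$. Its values then lie in
\[
W=\{X\in M_n(\CC)\mid X[\rho(-I)]=X\}.
\]
A $W$-valued function satisfying the same law for $\gamma=T$ is called \emph{$T$-equivariant}.

\begin{dfn}
A \emph{metric} for $\rho$ is a smooth equivariant function with positive definite Hermitian values. It is \emph{tame} if it is bounded by a power of $y$ in the region $\abs x\leq1$, $y\geq1$.
\end{dfn}

A choice of \emph{exponents} is a matrix $L$ with $\be(L)=\rho(T)$ that commutes with $\rho(-I)$. The matrix $h$ is taken from the set $\Pos(\rho)$ of positive definite elements of $W$. These conditions make the summands of \eqref{eq:def} well defined. For non-expanding $\rho$, a tame metric satisfies the growth condition of \cite[\S3]{Franc} for every $L$ with nonnegative eigenvalues.

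Write $L=L_0+N/(2\pi i)$ for the Jordan decomposition, with $N$ nilpotent, and put $U=\be(L_0)$. Then $\rho(T)=Ue^N$, and $U$ and $N$ depend only on $\rho$. For a $T$-equivariant function $\psi$ and for $X\in W$ set
\[
\cP(\psi)(\tau)=\sum_{\gamma\in\langle\pm T\rangle\backslash\Gamma}\psi(\gamma\tau)[\rho(\gamma)],\qquad H(X,\tau,s)=\cP\bigl(y^sX[\be(-L\tau)]\bigr).
\]
Thus $H(\tau,s)=H(h,\tau,s)$.

Let $\cB=\{0\leq x<1,\ 0<y\leq1\}$ and
\[
Z(\tau,s)=\sum_{\gamma\in\Gamma,\ \gamma\tau\in\cB}I[\rho(\gamma)]\Im(\gamma\tau)^s.
\]
On $\cB$ we have $h[\be(-L\tau)]\asymp I$, and for each $\tau$ at most one coset satisfies $\Im(\gamma\tau)>1$. If $H^\circ$ denotes \eqref{eq:def} with that term omitted, then
\begin{equation}\label{eq:compare}
H^\circ(\tau,s)\asymp Z(\tau,s)\qquad\text{uniformly for $\tau\in\uhp$ and real $s$.}
\end{equation}
We define $\delta$ to be the abscissa of convergence of the Dirichlet series $\Tr Z(i,s)$.

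\begin{lem}\label{l:conv}
One has $\delta<\infty$ if and only if $\rho$ is non-expanding. In that case:
\begin{enumerate}
\item $\delta\geq1$, and $\delta\geq k+\frac12$ whenever $N^k\neq0$;
\item if $\psi$ is continuous and $T$-equivariant, and $\psi=O(y^\sigma)$ on $\cB$ with $\sigma>\delta$, then $\cP(\psi)$ converges absolutely and locally uniformly;
\item if moreover $\sigma>2\delta$ and $\psi$ vanishes for $y\geq2$, then $\cP(\psi)$ is bounded on $\cF$.
\end{enumerate}
\end{lem}
\begin{proof}
For $j\geq1$ the element $ST^{-j}$ contributes $\gg\norm{\rho(T)^{-j}}^2j^{-2s}$ to $\Tr Z(i,s)$. Since $\abs{\det\rho}=1$, this grows exponentially unless $\rho$ is non-expanding. In the non-expanding case it is $\gg j^{2k-2s}$ when $N^k\ne0$. Also $\norm{\rho(\gamma)}\gg1$, so $\delta\geq1$.

Suppose that $\rho$ is non-expanding. The Euclidean algorithm gives an expression $\gamma=\pm T^{j_0}ST^{j_1}\cdots ST^{j_r}$ in which $\prod_l(2+\abs{j_l})$ is bounded by a fixed power of $\norm\gamma$. Since $\rho(T)^j$ grows polynomially, we get the familiar estimate (cf.\ \cite{KM}, \cite{FP})
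\begin{equation}\label{eq:poly}
\norm{\rho(\gamma)}\ll e^{C\dist(i,\gamma i)}.
\end{equation}
As $y\asymp e^{-\dist(i,\tau)}$ on $\cB$, it follows that $\delta<\infty$.

For (2) and (3) choose coset representatives with $\gamma i\in\cB$. For $\tau$ in a compact set, $\gamma\tau$ is bounded and $\Im(\gamma\tau)\asymp\Im(\gamma i)$, which gives (2). For $\tau\in\cF$ and $c\neq0$, both $\gamma\tau$ and $\gamma i$ are within a bounded distance of $a/c$. Moreover $\abs{c\tau+d}\gg\max(y,\abs{ci+d})$, so $\Im(\gamma\tau)\ll\Im(\gamma i)^{1/2}$. This gives (3).
\end{proof}

From now on $\rho$ is non-expanding, and we choose a basis in which $U$ is a unitary matrix. Define a nilpotent operator $\nu$ on $W$ by $e^{x\nu}X=X[e^{-xN}]$. If $F$ is $T$-equivariant, then $\tilde F=e^{-x\nu}F$ satisfies $\tilde F(\tau+1)[U]=\tilde F(\tau)$. It therefore has a Fourier expansion
\[
\tilde F(\tau)=\sum_\kappa F_\kappa(y)e^{i\kappa x},\qquad F_\kappa(y)\in W_\kappa=\{X\in W\mid X[U]=e^{-i\kappa}X\},
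\]
where $\kappa$ runs over finitely many cosets of $2\pi\ZZ$ in $\RR$. The \emph{constant term} $F_0$ is the mean value of $\tilde F$ over $x\in\RR$. The Laplacian acts on $F_\kappa$ as $y^2(\partial_y^2+(i\kappa+\nu)^2)$.

We shall use the mean value property of eigenfunctions \cite[Chapter 1]{Iwaniec}. If $\Delta F=s(s-1)F$ on $\uhp$, the mean of $F$ over the hyperbolic circle of radius $r$ about $\tau$ is $\varphi_s(r)F(\tau)$, where for real $s\geq 1$
\begin{equation}\label{eq:mean}
\varphi_s(r)=\frac1{2\pi}\int_0^{2\pi}(\cosh r+\sinh r\cos\theta)^{s-1}d\theta\asymp e^{(s-1)r}.
\end{equation}
We shall also use, for an endomorphism $\sfc$ of $W$, the Bessel series
\[
\psi_s(\sfc,y)=\sum_{j\geq0}\frac{(-\sfc^2/4)^j}{j!\,(s+\frac12)_j}\,y^{s+2j}.
\]
It is meromorphic in $s$ and satisfies $y^2(\partial_y^2+\sfc^2)\psi_s=s(s-1)\psi_s$. Meromorphy of a family of functions on $\uhp$ refers to locally uniform convergence. Let $D$ be the compact orbifold obtained by removing $\{y>3\}$ from $\Gamma\backslash\uhp$.

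\begin{lem}\label{l:solve}
Let $f_s$, for $s\in\CC$, be a meromorphic family of smooth equivariant functions supported over $D$. There is a meromorphic family of equivariant solutions of
\[
(\Delta-s(s-1))F=f_s
\]
which, for large real $s$ outside a discrete set, is the only equivariant solution bounded on $\cF$.
\end{lem}
\begin{proof}
Since $\cF$ is the Dirichlet domain centred at $2i$, we have $\dist(2i,\gamma(2i))\leq2\dist(2i,\tau)$ for $\tau\in\gamma\cF$. By \eqref{eq:poly}, an equivariant function bounded on $\cF$ is thus $O(e^{C'\dist(i,\tau)})$, where $C'$ depends only on $\rho$. Uniqueness for $s>C'+1$ follows from \eqref{eq:mean}.

For existence we first solve the homogeneous equation in the cusp. Put $w_s(z)=\sqrt{2z/\pi}\,K_{s-1/2}(z)$ and
\[
k_0(y)=\psi_{1-s}(\nu,y),\qquad k_\kappa(y)=w_s\bigl(\sgn(\kappa)(\kappa-i\nu)y\bigr)\quad(\kappa\neq0).
\]
These endomorphisms of $W_\kappa$ solve the equation for the $\kappa$th Fourier mode. They are meromorphic in $s$, and $k_\kappa(3)$ is invertible for generic $s$. Set $\Lambda_\kappa=k_\kappa'(3)k_\kappa(3)^{-1}$. Both $w_s(z)$ and $-w_s'(z)$ equal $e^{-z}(1+O(1/\abs z))$ for large $z$ in the right half plane. Cauchy's formula on the unit circle about $\abs\kappa$ therefore gives
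\begin{equation}\label{eq:dtn}
\Lambda_\kappa=-\abs\kappa+O(1),\qquad k_\kappa^{(j)}(y)k_\kappa(3)^{-1}=O\bigl(\abs\kappa^je^{-(\abs\kappa-1)(y-3)}\bigr)\quad(j=0,1)
\end{equation}
for large $\abs\kappa$ and $y\geq3$, locally uniformly in $s$. Hence a section $F$ in the Sobolev space $H^1(D)$ extends to a section that is locally $H^1$, by the rule $F_\kappa(y)=k_\kappa(y)k_\kappa(3)^{-1}F_\kappa(3)$. The extension is meromorphic in $s$. For large real $s$ it is bounded as $y\to\infty$ in $\cF$.

Choose a smooth Hermitian structure on the flat bundle with fibre $W$ which for $y\geq2$ is $\langle F,G\rangle=\Tr(\tilde F\tilde G^*)$. By Green's formula, the extension of $F$ is a weak solution of our equation if, for all $G\in H^1(D)$,
\[
\int_D\bigl(\langle dF,dG+\beta G\rangle+s(s-1)\langle F,G\rangle\bigr)d\mu-\sum_\kappa\langle\Lambda_\kappa F_\kappa(3),G_\kappa(3)\rangle=-\int_D\langle f_s,G\rangle d\mu.
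\]
Here $\beta$ is a smooth endomorphism-valued one-form coming from the derivative of the Hermitian structure. By the trace theorem,
\[
\int_D\bigl(\langle dF,dG\rangle+\langle F,G\rangle\bigr)d\mu+\sum_\kappa\abs\kappa\langle F_\kappa(3),G_\kappa(3)\rangle
\]
is an inner product defining the topology of $H^1(D)$. The maps from $H^1(D)$ to $L^2(D)$ and $L^2(\partial D)$ are compact. So by \eqref{eq:dtn} the left side of the weak equation is represented by $1+\mathcal K(s)$, where $\mathcal K(s)$ is a meromorphic family of compact operators whose principal parts have finite rank. By uniqueness, $1+\mathcal K(s)$ is injective, hence invertible, at some large real $s$. The meromorphic Fredholm theorem \cite[Theorem XIII.13]{RS} says that such a family has a meromorphic inverse. Interior elliptic estimates turn meromorphy in local $H^1$ norms into locally uniform meromorphy.
\end{proof}

\begin{prop}\label{p:cont}
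For each $X\in W$, the series $H(X,\tau,s)$ is holomorphic for $\Re(s)>\delta$ and continues meromorphically to $\CC$. At every pole, the coefficients of its principal part are equivariant and $\Delta$-finite.
\end{prop}
\begin{proof}
Define commuting operators on $W$ by $\sfa X=-2\pi iL^tX$ and $\sfb X=2\pi iX\bar L$, and put $\sfc=\sfa+\sfb$. Then $X[\be(-L\tau)]=e^{x\sfc}e^{iy(\sfa-\sfb)}X$. Let $\chi(y)$ be smooth, equal to $1$ for $y\leq1$ and to $0$ for $y\geq2$. The function
\[
\Psi_s(X)=\chi(y)e^{x\sfc}\psi_s(\sfc,y)X
\]
is $T$-equivariant, and $(\Delta-s(s-1))\Psi_s(X)$ is supported in $1\leq y\leq2$. Applying $\cP$ to the latter function gives a locally finite sum $f_s$, which is meromorphic on $\CC$ and supported over $D$. By Lemmas \ref{l:conv}(3) and \ref{l:solve}, $\cP(\Psi_s(X))$ continues meromorphically to $\CC$.

Matching powers of $y$ successively, we find $W$-valued rational functions $X_j(s)$ such that for every $l$
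\[
y^sX[\be(-L\tau)]=\sum_{j<l}\Psi_{s+j}(X_j(s))+O(y^{\Re(s)+l})\qquad\text{on }\cB.
\]
By Lemma \ref{l:conv}(2), the Poincar\'e series of the remainder is meromorphic for $\Re(s)>\delta-l$. This proves the continuation.

Termwise differentiation gives
\begin{equation}\label{eq:rec}
(\Delta-s(s-1))H(X,\tau,s)=2isH((\sfa-\sfb)X,\tau,s+1)+4H(\sfa\sfb X,\tau,s+2),
\end{equation}
and this identity of distributions persists under continuation. Fix $s_0$. Consider the span of all coefficients of the principal parts of the $H(X,\tau,s)$, for $X\in W$, at $s_0,s_0+1,s_0+2,\ldots$. It is finite dimensional, because only finitely many of these points are poles. By \eqref{eq:rec} it is stable under $\Delta$.
\end{proof}

\section{The rightmost pole}\label{s:pole}
The Dirichlet series $\Tr H(i,s)$ has nonnegative coefficients, and by \eqref{eq:compare} its abscissa of convergence is $\delta$. Landau's theorem shows that it is singular at $\delta$. So $H(\tau,s)$ has a pole there, of some order $m\geq1$. Let
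\[
R(\tau)=\lim_{s\to\delta^+}(s-\delta)^mH(\tau,s)
\]
be the leading coefficient. By \eqref{eq:compare}, $m$ depends only on $\rho$, and the leading coefficients $R$, $R'$ for two choices of $(L,h)$ satisfy $R\asymp R'$ uniformly on $\uhp$. By \eqref{eq:rec}, $R$ is a nonzero element of the cone
\[
\cC=\{F\text{ equivariant}\mid F\geq0,\ \Delta F=\delta(\delta-1)F\}.
\]

\begin{lem}\label{l:cone}
Let $F\in\cC$.
\begin{enumerate}
\item The null space $\{v\mid F(\tau)[v]=0\}$ is independent of $\tau$, and it is a subrepresentation of $\rho$.
\item If $F$ is positive definite, then $m=1$ and $R\ll F$ uniformly on $\uhp$.
\item If $R'\in\cC$ and $R'\asymp R$ uniformly, then for some $t\geq0$ the function $F-tR'$ lies in $\cC$ and has a nonzero null space.
\end{enumerate}
\end{lem}
\begin{proof}
By the mean value property, a nonnegative eigenfunction $F[v]$ that vanishes at one point vanishes everywhere. Together with equivariance this gives (1).

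For (2), let $\Omega$ be the hyperbolic disc of radius one about $i$. Its translates $\gamma^{-1}\Omega$ have bounded overlap. For $w\in\gamma^{-1}\Omega$ we have $F(w)=F(\gamma w)[\rho(\gamma)]\gg I[\rho(\gamma)]$. If also $\gamma\tau\in\cB$, then $\Im(\gamma\tau)\asymp e^{-\dist(\tau,w)}$. Hence, uniformly for $\tau\in\uhp$ and $\delta<s\leq\delta+1$,
\[
Z(\tau,s)\ll\int_{\uhp}e^{-s\dist(\tau,w)}F(w)\,d\mu(w)=2\pi F(\tau)\int_0^\infty e^{-sr}\varphi_\delta(r)\sinh r\,dr\ll\frac{F(\tau)}{s-\delta}.
\]
Now (2) follows from \eqref{eq:compare}.

For (3), take the largest $t$ such that $F-tR'\geq0$ on $\uhp$. If this function were positive definite, (2) would give $R'\ll F-tR'$, and $t$ could be increased.
\end{proof}

\begin{prop}\label{p:irred}
If $\rho$ is irreducible, then $m=1$, the residue $R$ is a metric, and $\cC=\RR_{\geq0}R$.
\end{prop}
\begin{proof}
By Lemma \ref{l:cone}(1), every nonzero element of $\cC$ is positive definite. Apply part (2) with $F=R$, and part (3) with $R'=R$.
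\end{proof}

The position of the pole measures the energy of the residue.

\begin{prop}\label{p:energy}
If $R$ is positive definite, then
\[
\frac3\pi\int_{\cF}4y^2\Tr\bigl(R^{-1}\partial R\,R^{-1}\bar\partial R\bigr)\,d\mu=n\,\delta(\delta-1).
\]
If in addition $\delta=1$, then $R$ is constant and $\rho$ is unitary.
\end{prop}
\begin{proof}
The integrand is $4y^2$ times the squared Hilbert--Schmidt norm of $R^{-1/2}(\partial R)R^{-1/2}$, and it equals $n\delta(\delta-1)-\Delta\log\det R$. For each $v$, the mean value property bounds the $L^1$ norm of $R[v]$ on the unit disc about $\tau$ by a constant times $R(\tau)[v]$. Interior estimates then give $\abs{y\partial_yR[v]}\ll R[v]$, uniformly in $v$ and $\tau$. Thus $\partial_y\log\det R=O(1/y)$. Integrate over $\cF\cap\{y\leq Y\}$, apply Stokes' theorem to the invariant function $\log\det R$, and let $Y\to\infty$.
\end{proof}

\section{Rigidity of harmonic metrics}\label{s:harmonic}
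For a metric $F$ put $A=F^{-1}\partial F$ and $A^\dagger=F^{-1}\bar\partial F$. These matrices are adjoint for the inner product $v^*Fw$. The definition of harmonicity in \cite[\S3]{Franc} can be written as follows.

\begin{dfn}
A metric $F$ is \emph{harmonic} if it satisfies either of the equivalent equations
\begin{equation}\label{eq:harm}
F^{-1}\partial\bar\partial F=\tfrac12\{A,A^\dagger\},\qquad\bar\partial A=\tfrac12[A,A^\dagger].
\end{equation}
\end{dfn}

Taking the trace of the second equation shows that $\log\det F$ is then a harmonic function. It is $\Gamma$-invariant, so it is a harmonic function of $j(\tau)\in\CC$. Since $y\asymp\log\abs{j(\tau)}$ in the cusp, Liouville's theorem gives:
\begin{equation}\label{eq:liouville}
\text{if $\log\det F$ is harmonic and at most $Cy$ on $\cF$, then $\det F$ is constant.}
\end{equation}

The next lemma is the usual approximation of an automorphic form by its constant term (see \cite{Borel}), adapted to our twist.

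\begin{lem}\label{l:decay}
Let $F$ be smooth and $T$-equivariant. Suppose that $(y\partial_x)^jF=O_j(y^C)$ for $\abs x\leq1$, $y\geq1$ and all $j\geq0$, with $C$ independent of $j$. Then $\tilde F=F_0+O(y^{-\infty})$.
\end{lem}
\begin{proof}
Since $\nu^{2n}=0$, in this region we have $\partial_x^j\tilde F=e^{-x\nu}(\partial_x-\nu)^jF=O_j(y^{C+2n-j})$. Hence $F_\kappa(y)=O_j(\abs\kappa^{-j}y^{C+2n-j})$ for $\kappa\neq0$. Now sum over $\kappa$.
\end{proof}

Let $\cA$ be the ring of finite linear combinations of the functions $y^\alpha(\log y)^j$, with $\alpha\in\CC$ and $j\geq0$. These are the exponential polynomials in $\log y$. In particular, an element of $\cA$ that is $O(y^{-\infty})$ is zero.

\begin{lem}\label{l:tame}
Let $F$ be a $\Delta$-finite metric. Then $F_0$ has entries in $\cA$, the metric $F$ is tame, and $\tilde F=F_0+O(y^{-\infty})$.
\end{lem}
\begin{proof}
If $p(\Delta)F=0$, then $p(y^2\partial_y^2+y^2\nu^2)F_0=0$. Expanding this and applying $\nu^{2l}$ gives
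\[
p(y^2\partial_y^2)\,\nu^{2l}F_0=\sum_{j\geq1}D_j\,\nu^{2l+2j}F_0,
\]
where the $D_j$ are scalar differential operators with polynomial coefficients. The operator on the left has constant coefficients in the variable $\log y$. By descending induction on $l$, each $\nu^{2l}F_0$ has entries in $\cA$.

Positivity gives $\lVert\tilde F\rVert\ll\Tr\tilde F$. The function $\Tr \tilde F$ has period one in $x$, and its mean $\Tr F_0$ grows at most polynomially. For $\abs x\leq1$ and $y\geq1$, the hyperbolic unit disc about $\tau$ consists of points $x'+iy'$ with $\abs{x'}\ll y$ and $y'\asymp y$. Since $e^{x'\nu}$ is a polynomial in $x'$, the $L^1$ norm of $F$ on this disc is $O(y^C)$ for some $C$. Transport the interior estimates for $p(\Delta)$ from $i$ to $\tau$ by the isometry $w\mapsto x+yw$. They give $(y\partial_x)^jF=O_j(y^C)$ for all $j\geq0$. So $F$ is tame, and Lemma \ref{l:decay} applies.
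\end{proof}

\begin{thm}\label{t:rigid}
Let $F$ be a $\Delta$-finite metric for $\rho$ such that $\log\det F$ is harmonic. Then $\rho(\gamma)=\sigma(\gamma)u(\gamma)$, where $\sigma$ is a representation of $\SL_2(\RR)$, where $u$ is a unitary representation of $\Gamma$ commuting with $\sigma$, and where
\[
F(g\tau)[\sigma(g)]=F(\tau)\qquad\text{for all }g\in\SL_2(\RR).
\]
In particular $\rho$ is geodesic.
\end{thm}
\begin{proof}
By Lemma \ref{l:tame} and \eqref{eq:liouville} we may scale $F$ so that $\det F=\det\tilde F=1$. Then $\det F_0-1$ lies in $\cA$ and is $O(y^{-\infty})$. Therefore $\det F_0=1$ identically.

The matrix $F_0$ is positive definite, so $M=F_0^{-1}\tilde F$ is diagonalizable with positive eigenvalues. Consequently
\[
\Tr M-n-\log\det M\geq0,
\]
with equality only if $M=I$. The left side has period one in $x$. Its mean over $x$ vanishes, because $\tilde F$ has mean $F_0$ and $\det M=1$. Hence $\tilde F=F_0$, which says that
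\begin{equation}\label{eq:transl}
F(\tau+t)[e^{tN}]=F(\tau)\qquad\text{for all }t\in\RR.
\end{equation}

Consider the closed subgroup
\[
\cG=\{(g,B)\in\SL_2(\RR)\times\GL_n(\CC)\mid F(g\tau)[B]=F(\tau)\text{ for all }\tau\}.
\]
It contains the one-parameter subgroup given by \eqref{eq:transl}, and also its conjugate by $(S,\rho(S))$. So its Lie algebra $\mathfrak g$ maps onto $\mathfrak{sl}_2(\RR)$. The kernel $K$ of $\cG\to\SL_2(\RR)$ preserves $F(i)$, so it is compact. Let $\mathfrak k$ be its Lie algebra.

By Levi's theorem, $\mathfrak g\to\mathfrak{sl}_2(\RR)$ has a splitting. The resulting action of $\mathfrak{sl}_2(\RR)$ on $\mathfrak k$ preserves the definite form $\Tr(XY)$, so it is trivial. Two splittings thus differ by a homomorphism $\mathfrak{sl}_2(\RR)\to\mathfrak k$, which must be zero. The splitting is therefore unique, and so it commutes with $K$. Like every finite dimensional representation of $\mathfrak{sl}_2(\RR)$, it integrates to a representation $\sigma$ of $\SL_2(\RR)$, and $(g,\sigma(g))\in\cG$.

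Now $u(\gamma)=\sigma(\gamma)^{-1}\rho(\gamma)$ lies in $K$. Hence $u$ commutes with $\sigma$ and is a unitary representation. Decomposing $\sigma$ into isotypic components shows that $\rho$ is geodesic.
\end{proof}

Only the determinant of a harmonic metric entered this proof. One might therefore hope to repair the rightmost residue by normalizing its determinant. The next result uses the full equation \eqref{eq:harm} to rule this out.

\begin{prop}\label{p:conformal}
Let $F$ be a metric for $\rho$ with $\Delta F=\lambda F$ and $\lambda\neq0$. Suppose that $e^{-\phi}F$ is a harmonic metric for $\rho$, for some real function $\phi$. Then $F$ is harmonic or $\rho$ is unitary.
\end{prop}
\begin{proof}
Let $A$ and $A^\dagger$ be attached to $e^{-\phi}F$, and put $B=F^{-1}\partial F=A+\partial\phi$. Taking determinants shows that $\phi$ is real analytic. By \eqref{eq:harm},
\begin{equation}\label{eq:conf}
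\frac{\lambda}{4y^2}=F^{-1}\partial\bar\partial F=\bar\partial B+B^\dagger B=\tfrac12\{B,B^\dagger\}+\partial\bar\partial\phi.
\end{equation}
So $\{B,B^\dagger\}$ is scalar. The matrix $C=[A,A^\dagger]=[B,B^\dagger]$ therefore satisfies $\{B,C\}=[B,\{B,B^\dagger\}]=0$, that is,
\[
\{A,C\}=-2(\partial\phi)C.
\]

Suppose first that $C\neq0$ on some open set. There $-2\partial\phi$ is an eigenvalue of the operator $X\mapsto\{A,X\}$. The characteristic polynomial of this operator has holomorphic coefficients, because \eqref{eq:harm} gives $\bar\partial\Tr(A^j)=0$ for all $j$. A continuous root of such a polynomial is holomorphic. So $\partial\bar\partial\phi=0$ on an open set, and hence everywhere. By \eqref{eq:conf}, $F$ is harmonic.

Suppose now that $C=0$ identically. Then $A$ is holomorphic by \eqref{eq:harm}, and likewise $A^\dagger$ is antiholomorphic. The function $[A(\tau),A^\dagger(\tau')]$ is holomorphic in $(\tau,\bar\tau')$ and vanishes for $\tau=\tau'$, so it vanishes identically. Each $A(\tau')$ is normal, so it is diagonalizable and is a polynomial in $A^\dagger(\tau')$. It follows that the matrices $A(\tau)$ commute and have a common eigenbasis $v_1,\ldots,v_n$. The eigenvalues $\alpha_j(\tau)$ are holomorphic, and $\Gamma$ permutes the differentials $\alpha_j\,d\tau$. If they all coincide, then $B$ is scalar. In that case $F/(\det F)^{1/n}$ is a constant metric, and $\rho$ is unitary.

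Otherwise we may assume that $\alpha=\alpha_1-\alpha_2\neq0$, and we derive a contradiction. The positive functions $f_j=v_j^*Fv_j$ satisfy $\Delta f_j=\lambda f_j$ and $\partial\log f_j=\alpha_j+\partial\phi$. Thus $\xi=\log(f_1/f_2)$ is the real part of a holomorphic function $w=\xi+i\eta$ with $w'=2\alpha$. Near a point where $\alpha\neq0$, use $w$ as a coordinate and write the hyperbolic metric as $\abs{dw}^2/\omega$. With $g=\sqrt{f_1f_2}$, the equations for $f_1=e^{\xi/2}g$ and $f_2=e^{-\xi/2}g$ read
\[
\omega\,(g_{\xi\xi}+g_{\eta\eta}\pm g_\xi+\tfrac14g)=\lambda g.
\]
Subtracting gives $g_\xi=0$. Since $\lambda g\neq0$, we then get $\omega_\xi=0$. So $\partial/\partial\xi$, whose flow is $\dot\tau=1/(2\alpha(\tau))$, is a local Killing field of $\uhp$. Hence $1/\alpha$ is a polynomial. It has weight $-2$ for a subgroup of finite index in $\Gamma$. Invariance under a power of $T$ makes it constant, and a nonzero constant does not have weight $-2$ for any element with $c\neq0$.
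\end{proof}

\section{Symmetric powers}\label{s:sym}
We realize $\sigma_k$ on the space $V_k$ of polynomials in $z$ of degree at most $k$, with its monomial basis, by the rule
\[
(\sigma_k(g)p)(gz)=(cz+d)^{-k}p(z),\qquad g=\stwomat abcd\in\SL_2(\RR).
\]
Then $N=-d/dz$. As is customary for these representations (compare \cite{Raum}), we use a moving frame to reduce to scalar Eisenstein series. For $0\leq m\leq k$ put
\[
e_m=y^{-k/2}(z-\tau)^m(z-\bar\tau)^{k-m},
\]
and write $p=\sum_mb_m(p,\tau)e_m$. With $\veps=(c\tau+d)/\abs{c\tau+d}$ one has
\begin{equation}\label{eq:weight}
b_m(\sigma_k(g)p,g\tau)=\veps^{2m-k}b_m(p,\tau).
\end{equation}
We thus obtain two metrics for $\sigma_k$, written as Hermitian forms in $p$:
\[
R_k=\sum_{m=0}^k\abs{b_m}^2,\qquad K_k=\sum_{m=0}^k\binom km^{-1}\abs{b_m}^2.
\]
By \eqref{eq:weight} both are tame. For $k=1$ and $p=v_1-v_2z$, both equal $(\abs{v_1-xv_2}^2+y^2\abs{v_2}^2)/(2y)$, which is half of the metric $K(\tau)$ in \cite[\S4]{Franc}.

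For $l\in\ZZ$ let
\[
E_l(\tau,w)=\sum_{\gamma\in\langle\pm T\rangle\backslash\Gamma}\veps^{2l}\Im(\gamma\tau)^w.
\]
Recall that $E_0$ is meromorphic on $\CC$, and that its only real pole is a simple pole at $w=1$ with residue $3/\pi$ \cite[Chapter 3]{Iwaniec}. The function $w(w+1)\cdots(w+\abs l-1)E_l$ is obtained from $E_0$ by applying $\abs l$ Maass operators, the first of which kills constants. Therefore:
\begin{equation}\label{eq:regular}
\text{$E_l$ is regular at real $w>1$, at real $w\leq-\abs l$, and at $w=1$ if $l\neq0$.}
\end{equation}

Define linear forms $a_j$ in $p$ by
\[
\sum_ja_jz^j=y^{-k/2}p(\tau+yz)=\sum_mb_mf_m(z),\qquad f_m(z)=z^m(z+2i)^{k-m}.
\]
Then $a=\sft b$ for a constant, invertible, lower triangular matrix $\sft$ whose last row consists of ones. For a constant matrix $X$ put $\hat X=X[\sft]$. By \eqref{eq:weight},
\begin{equation}\label{eq:scalar}
\cE(X,w):=\cP\Bigl(y^w\sum_{j,j'}X_{jj'}a_j\bar a_{j'}\Bigr)=\sum_{m,m'}\hat X_{mm'}b_m\bar b_{m'}E_{m-m'}(\tau,w).
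\end{equation}
In particular
\begin{equation}\label{eq:res1}
\Res_{w=1}\cE(X,w)=\frac3\pi\sum_m\hat X_{mm}\abs{b_m}^2.
\end{equation}
For the exponents $L=\ell+N/(2\pi i)$ with $\ell\in\ZZ$, the function being averaged in \eqref{eq:def} is
\begin{equation}\label{eq:seed}
y^sh[\be(-L\tau)p]=e^{4\pi\ell y}\sum_{j,j'}h_{jj'}\,y^{s+k-j-j'}a_j\bar a_{j'}.
\end{equation}
Let $I_j$ be the diagonal matrix whose only nonzero entry is a $1$ in position $j$.

\begin{lem}\label{l:sym}
For $\sigma_k$ one has $\delta=k+1$. If $\ell=0$ and $h=I$, the pole at $\delta$ is simple with residue $\frac3\pi R_k$. The metric $R_k$ is harmonic if and only if $k\leq1$, while $K_k$ is harmonic for every $k$.
\end{lem}
\begin{proof}
By \eqref{eq:seed}, $H(\tau,s)=\sum_j\cE(I_j,s+k-2j)$. The rightmost pole comes from $j=k$, and \eqref{eq:res1} gives its residue. In particular $\Delta R_k=k(k+1)R_k$.

Differentiating the frame gives
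\[
2iy\,\partial e_m=(m-\tfrac k2)e_m-me_{m-1},\qquad2iy\,\bar\partial e_m=(m-\tfrac k2)e_m+(k-m)e_{m+1}.
\]
Let $E$ be the matrix with columns $e_m$, so that $R_k=E^{-t}\bar E^{-1}$. Let $J$ be the matrix with ones just below the diagonal and zeros elsewhere. Then
\[
A=R_k^{-1}\partial R_k=-\bar E\Bigl((E^{-1}\partial E)^t+\overline{E^{-1}\bar\partial E}\Bigr)\bar E^{-1}=\frac{k+1}{2iy}\bar EJ\bar E^{-1},
\]
and $A^\dagger=-\frac{k+1}{2iy}\bar EJ^t\bar E^{-1}$. So \eqref{eq:harm} becomes $2kI=(k+1)\{J,J^t\}$. This holds for $k=0$ and $k=1$. It fails for $k\geq2$, where $\{J,J^t\}=\diag(1,2,\ldots,2,1)$.

Finally, $A$ is additive under tensor products of metrics, so $R_1^{\otimes k}$ is harmonic. The symmetric tensors form a constant subspace with a constant orthogonal complement, so the restriction of $R_1^{\otimes k}$ to them is harmonic too. In this restriction the $e_m$ are orthogonal, of squared norm $\binom km^{-1}$. It is therefore $K_k$.
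\end{proof}

\begin{prop}\label{p:geodesic}
Let $\rho=\bigoplus_{j\leq k}\sigma_j\otimes u_j$ be geodesic, with $u_k\neq0$, and let $L$ and $h$ be arbitrary. Then $\delta=k+1$, the pole at $\delta$ is simple, and the residue is $(R_k\otimes Q)\oplus0$ for a constant positive definite form $Q$ invariant under $u_k$.
\end{prop}
\begin{proof}
Choose bases in which the $u_j$ are unitary matrices. Then $Z$ is the direct sum of the series $Z_{\sigma_j}\otimes I$. By Lemma \ref{l:sym} and \eqref{eq:compare}, we get $\delta=k+1$, the pole is simple, and $R\asymp(R_k\otimes I)\oplus0$ uniformly on $\uhp$. So we may assume that $\rho=\sigma_k\otimes u$. It suffices to show that every $F\in\cC$ has the form $R_k\otimes Q$ with $Q$ constant.

A subrepresentation of $\rho$ is stable under $N$, which is a polynomial in $\rho(T)$, and under $\rho(S)N\rho(S)^{-1}$. These two operators generate the action of $\mathfrak{sl}_2$ on the first factor. So every subrepresentation is $\sigma_k\otimes u'$ for a subrepresentation $u'$ of $u$.

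By Lemma \ref{l:cone}, some $F-tR_k\otimes I\in\cC$ has null space $\sigma_k\otimes u'$ with $u'\neq0$. This function is either zero or pulled back from the cone attached to $\sigma_k\otimes(u/u')$. We conclude by induction on $\dim u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The continuation is Proposition \ref{p:cont}, and the pole at $\delta$ was found in Section \ref{s:pole}. Any residue that is a metric is tame, by Proposition \ref{p:cont} and Lemma \ref{l:tame}. So (1) follows from Proposition \ref{p:irred}.

Suppose that the residue at $\delta$ is a harmonic metric. It is $\Delta$-finite, so $\rho$ is geodesic by Theorem \ref{t:rigid}. For geodesic $\rho$, Proposition \ref{p:geodesic} shows that the residue is positive definite exactly when $\rho\cong\sigma_k\otimes u$ for a single $k$. It then equals $R_k\otimes Q$, which by Lemma \ref{l:sym} is harmonic exactly when $k\leq1$. This proves (2).

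In the situation of (3), $\rho$ is not unitary, so $\delta>1$ by Proposition \ref{p:energy}. By (2), $R$ is not harmonic. Now apply Proposition \ref{p:conformal} to $F=R$.
\end{proof}

We turn to the other poles. The factor $e^{4\pi\ell y}$ in \eqref{eq:seed} shifts the pole of $E_0$ to the left, and lets all the entries of $h$ contribute to one residue. The difficulty is that the series $E_l$ also have poles at negative integers. The following choice of $h$ avoids them all.

\begin{prop}\label{p:single}
Let $\rho=\sigma_k$ and $L=1+N/(2\pi i)$, and let $r\geq2k$ be an integer. There is a positive definite $h$ such that
\[
\Res_{s=-k-r}H(\tau,s)=12K_k.
\]
\end{prop}
\begin{proof}
Let $X$ be the matrix with $\hat X=\diag(x_0,\ldots,x_k)$, where the $x_m>0$ will be chosen below. Put
\[
h_{jj'}=\frac{(j+j'+r)!}{(4\pi)^{j+j'+r}}X_{jj'}=4\pi\int_0^\infty e^{-4\pi v}v^{r}\,v^jX_{jj'}v^{j'}\,dv.
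\]
The integral shows that $h$ is positive definite. Expanding the exponential in \eqref{eq:seed} gives
\[
H(\tau,s)=\sum_{w\geq-2k-r}\cE(X_w,\,s+k+r+w),\qquad(X_w)_{jj'}=(4\pi)^w\frac{(j+j'+r)!}{(j+j'+r+w)!}X_{jj'},
\]
where $w$ runs over integers and the reciprocal of a negative factorial is zero. By Lemma \ref{l:conv}(2), the tail of this sum is holomorphic near $s=-k-r$. By \eqref{eq:regular}, so is each term with $w\geq2$.

Next let $w\leq0$, and define $(\cD Y)_{jj'}=(j+j')Y_{jj'}$. Then $X_w$ is obtained from $X$ by applying a polynomial in $\cD$ of degree $\abs w$. We have $\widehat{\cD Y}=\Xi^t\hat Y+\hat Y\bar\Xi$, where $\Xi$ is the matrix of $z\,d/dz$ in the basis $f_m$. Since $zf_m'=mf_m+(k-m)f_{m+1}$, the matrix $\Xi$ is bidiagonal. Hence $(\hat X_w)_{mm'}=0$ whenever $\abs{m-m'}>\abs w$. By \eqref{eq:scalar} and \eqref{eq:regular}, these terms are also regular at $s=-k-r$.

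Only $w=1$ remains. Here $X_1=4\pi\int_0^1v^r\,v^{\cD}X\,dv$, where $v^{\cD}X$ is the pullback of the form $X$ under $f(z)\mapsto f(vz)$. Using
\[
f_m(vz)=\sum_{l=0}^{k-m}\binom{k-m}lv^m(v-1)^lf_{m+l}(z)
\]
and the beta integral, we find
\[
(\hat X_1)_{mm}=4\pi\sum_{l=0}^{k-m}\binom{k-m}l^2\binom{r+2m+2l}{2l}^{-1}\frac{x_{m+l}}{r+2m+2l+1}.
\]
Write $x_m=(r+2m+1)\binom km^{-1}\xi_m$. By \eqref{eq:res1}, the residue is $12K_k$ provided that
\[
\xi_m+\sum_{l=1}^{k-m}\binom{m+l}l\binom{k-m}l\binom{r+2m+2l}{2l}^{-1}\xi_{m+l}=1\qquad(0\leq m\leq k).
\]
This triangular system has a unique solution. By Vandermonde's identity and $r\geq2k$, the coefficient of $\xi_{m+l}$ is at most $\binom{k+l}{2l}\big/\binom{2k+2l}{2l}\leq4^{-l}$. Descending induction on $m$ gives $\frac23\leq\xi_m\leq1$. So the $x_m$ are positive, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Proposition \ref{p:cont} shows that (1) implies (2), and Theorem \ref{t:rigid} shows that (2) implies (3). The last assertion follows from Proposition \ref{p:single} and Lemma \ref{l:sym}.

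Assume (3). Every Hermitian $X\in W$ is a difference of two elements of $\Pos(\rho)$, so we may use residues of $H(X,\tau,s)$ for all such $X$. Taking $L$ block diagonal and $X$ supported in one block, we reduce to $\rho=\sigma_k\otimes u$. Choose an orthonormal basis in which $u(T)$ and $u(-I)$ are diagonal. Write $u(T)=\be(L_u)$ with $L_u$ real and diagonal, and take $L=N/(2\pi i)+1\otimes L_u$.

The series $H(I_j\otimes L_u^l,\tau,s)$ is the average of $y^{s+k-2j}\abs{a_j}^2\otimes L_u^le^{4\pi L_uy}$. So for large $l_0$, Lemma \ref{l:conv}(2) shows that
\[
\sum_{l<l_0}\frac{(-4\pi)^l}{l!}H(I_j\otimes L_u^l,\tau,s+l)-\cE(I_j,s+k-2j)\otimes I
\]
is holomorphic near $s=1-k+2j$. By \eqref{eq:res1}, the span of the residues contains
\[
\sum_{m\leq j}\abs{\sft_{jm}}^2\abs{b_m}^2\otimes I\qquad(0\leq j\leq k).
\]
Since $\sft_{jj}\neq0$, it contains each $\abs{b_m}^2\otimes I$. It therefore contains the harmonic metric $K_k\otimes I$.
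\end{proof}

\section{Specializations}\label{s:values}
The convergent series $H(\tau,s)$ need not be $\Delta$-finite, and its constant term may involve infinitely many powers of $y$. We can still compare determinants, by continuing that constant term to negative $y$.

\begin{proof}[Proof of Theorem \ref{t:values}]
Fix a real $s>\delta$, and suppose that $F(\tau)=H(\tau,s)$ is harmonic. Let $k\geq0$ be the largest integer with $N^k\neq0$. By Lemma \ref{l:conv}(1), $2s-1>2k$. Write $F=y^sh[\be(-L\tau)]+G$, where $G$ is the sum of the terms with $c\neq0$.

Let $\abs x\leq1$ and $y\geq1$, and choose representatives with $\gamma i\in\cB$. For $c\neq0$ and $j\geq0$, the inequality $\abs{cy}\leq\abs{c\tau+d}$ gives
\[
(y\partial_x)^j(\gamma\tau)=O_j(1),\qquad(y\partial_x)^j\Im(\gamma\tau)^s=O_j(\Im(\gamma\tau)^s)=O_j(y^s\Im(\gamma i)^s).
\]
So $(y\partial_x)^jG=O_j(y^s)$, and $\tilde G=G_0+O(y^{-\infty})$ by Lemma \ref{l:decay}. Also $\log\det F\leq Cy$, so $\det F$ is constant by \eqref{eq:liouville}. The term $\gamma=S$ gives $F\gg y^{-s}I$, and hence $F=O(y^{(n-1)s})$. It follows that $L_0$ has no positive eigenvalue. Therefore
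\[
h[\be(-L\tau)e^{xN}]=h[\be(-L_0\tau)e^{-iyN}]=P(y)+O(y^{-\infty})
\]
for a matrix polynomial $P$.

Let $\Pi X$ be the mean of $X[U^j]$ over $j\in\ZZ$. The map $\Pi$ preserves order and traces, and it fixes $I$. Unfolding the constant term and substituting $x=yt-d/c$ gives $G_0(y)=y^{1-s}\Phi(y)$, where
\[
\Phi(y)=\Pi\sum_{\substack{\gamma\in\Gamma\\0\leq a,d<c}}\frac1{c^{2s}}\int_{\RR}h\Bigl[\be\Bigl(L\Bigl(\frac1{c^2y(t+i)}-\frac ac\Bigr)\Bigr)\rho(\gamma)e^{(yt-d/c)N}\Bigr]\frac{dt}{(1+t^2)^s}.
\]
Since $s>\delta$ and $2s-2k>1$, this converges for all real $y\neq0$. It extends to a holomorphic function on $\CC^\times$ with at most a pole at infinity.

The difference $\det(y^sP(y)+y^{1-s}\Phi(y))-\det F$ is $O(y^{-\infty})$. It is also a finite sum of real powers of $y$ multiplied by functions meromorphic at infinity. So it vanishes identically. Continuing along a half circle from $y$ to $-y$ gives
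\begin{equation}\label{eq:negative}
\abs{\det\bigl(\zeta y^{2s-1}P(-y)+\Phi(-y)\bigr)}=y^{n(s-1)}\det F\qquad(y>0),
\end{equation}
for a constant $\zeta$ with $\abs\zeta=1$.

Now let $y\to0^+$. Every term of $\Phi(-y)$ is positive definite, and we keep only the part with $c=1$ and $\abs t\leq1$. There $w=-1/(y(t+i))$ satisfies $\abs w\leq1/y$ and $\Im w\geq1/(2y)$. As $L_0$ has no positive eigenvalue, $\be(Lw)^{-1}=O(y^{-k})$. Thus $\Phi(-y)\gg y^{2k}I$, and the left side of \eqref{eq:negative} is asymptotic to $\det\Phi(-y)$. If $L_0$ had a negative eigenvalue, the same part would give $\Tr\Phi(-y)\gg e^{c_0/y}$ for some $c_0>0$. Then $\det\Phi(-y)\to\infty$, contrary to \eqref{eq:negative}.

Therefore $L_0=0$. The operators $\sfa$ and $\sfb$ are then nilpotent, so $F$ is $\Delta$-finite by \eqref{eq:rec}. Apply Theorem \ref{t:rigid}. Since $\sigma(T)=e^N$, the constituents of $\sigma$ are among $\sigma_0,\ldots,\sigma_k$, and so $F(iy)=O(y^k)$. But a nonzero vector $v$ with $Nv=0$ satisfies $F(iy)[v]\geq y^sh[v]$. As $s>k$, this is a contradiction.
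\end{proof}

\section{Diagonalizable monodromy at the cusp}\label{s:examples}
A geodesic representation for which $\rho(T)$ is diagonalizable involves only $\sigma_0$. In the setting of \cite[\S5]{Franc}, where $\rho(T)$ is unitary, Theorem \ref{t:all} therefore says that residues yield a harmonic metric if and only if $\rho$ itself is unitary. We close with the two families considered in that paper.

\begin{ex}
For $\abs v=1$ let $\rho(T)=\stwomat vv0{v^{-1}}$ and $\rho(S)=\stwomat0{-v}{v^{-1}}0$. The value $v=1$ gives the inclusion representation. For $v\neq1$ close to $1$, the representation is irreducible and $\rho(T)$ is diagonalizable. It is not unitary, since some of its traces are close to $3$. So the rightmost residue is a tame metric for all these $v$, but no combination of residues is a harmonic metric. Franc's example is thus isolated in this family.
\end{ex}

\begin{ex}
Let $\chi$ be the character of $\eta^4$, where $\eta$ is the Dedekind eta function. For $\alpha\neq0$ put
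\[
f(\tau)=\alpha\int_i^\tau\eta^4(z)\,dz,\qquad\rho(\gamma)=\begin{pmatrix}\chi(\gamma)&f(\gamma i)\\0&1\end{pmatrix}.
\]
These are the indecomposable representations of \cite[\S6]{Franc}. They are not unitary and $\rho(T)$ is diagonalizable, so no combination of residues is a harmonic metric.

We can also locate the rightmost pole. The function $\Delta\abs f^2=4\abs\alpha^2y^2\abs\eta^8$ is bounded, so the mean of $\abs f^2$ on the circle of radius $r$ about $i$ is $O(r)$. Since $\abs f^2$ is subharmonic, it follows that
\[
\sum_{\dist(i,\gamma i)\leq r}\norm{\rho(\gamma)}^2\ll re^r\qquad(r\geq1).
\]
Hence $\delta=1$, and the pole has order at most two. The only proper nonzero subrepresentation is the line on which $\Gamma$ acts by $\chi$. On that line $Z(i,s)$ is a positive multiple of $E_0(i,s)$. If the pole were simple, $R$ would be nonzero on this line, and so positive definite by Lemma \ref{l:cone}(1). Then $\rho$ would be unitary, by Proposition \ref{p:energy}. The rightmost pole is therefore a double pole at $s=1$. This is the same phenomenon as the double pole found by Petridis--Risager \cite{PR} for Eisenstein series twisted by squared absolute values of modular symbols.
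\end{ex}

\end{document}
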